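\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\CFB}{C_{\mathrm{FB}}}
\newcommand{\re}{\operatorname{Re}}

\title{The Filter-Only Formula for Gaussian Feedback Capacity: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim expressed the feedback capacity of an additive stationary Gaussian channel as a supremum over an independent input spectrum and a strictly causal feedback filter. Su, Xu, and Han recently proved, under the Paley--Wiener condition alone, that the supremum is unchanged when the independent input is dropped and the filter is required to be a real polynomial. We give a short elementary proof of their theorem in the same generality. After a routine smoothing, an explicit formula replaces the independent input by feedback terms with long delays. An algebraic identity shows that the output spectrum, and hence the rate, is almost unchanged, and the Riemann--Lebesgue lemma then shows the same for the power. The proof needs no spectral factorization, no Blaschke products, no Beurling theorem, and no counting of zeros.
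\end{abstract}

\section{Introduction}\label{sec:intro}

The subject of this paper is the discrete-time channel
\begin{equation}\label{eq:channel}
Y_i=X_i(M,Y_1,\ldots,Y_{i-1})+Z_i,\qquad i=1,2,\ldots,
\end{equation}
in which the encoder sees a message $M$ and, through noiseless feedback, all earlier outputs. The noise $\{Z_i\}$ is real, centered, stationary, Gaussian, and independent of $M$. A code of length $n$ must satisfy $\sum_{i=1}^n\mathbb E[X_i^2]\le nP$, where $P>0$ is given. We write $\CFB(P)$ for the resulting capacity, in nats per channel use.

Cover and Pombra \cite{CP} described $\CFB(P)$ as a limit of finite-dimensional optimization problems. Kim \cite[Theorem 3.2]{Kim} turned this limit into a single variational problem, in which the input is the sum of a stationary process independent of the noise and a strictly causal filtering of the noise. He also stated that the first summand is unnecessary \cite[Corollary 4.4 and Theorem 4.6]{Kim}. Derpich and {\O}stergaard \cite{DO} found an error in the proof of this second statement; the error does not affect the variational formula itself. The resulting question was settled in general by Su, Xu, and Han \cite[Theorem 3.1]{SXH}, who showed that polynomial filters with no independent input approach capacity whenever the noise satisfies the Paley--Wiener condition.

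Their proof factors the noise and output spectra into outer functions and encodes the independent input in a Schur function. It approximates that function by finite Blaschke products, passes to polynomials by Beurling's theorem, and recovers the rate from Rouch\'e's theorem and Jensen's formula. We prove the same theorem (Theorem~\ref{thm:main}) without these tools. The argument has two parts:
\begin{enumerate}
\item[1)] \emph{Reduction to regular pairs (Section~\ref{sub:regular}):} By density and Fatou's lemma, we may assume that the filter is a polynomial and that the ratio of the independent input spectrum to the noise spectrum is continuous and positive (Lemma~\ref{lem:regular}).

\item[2)] \emph{Replacement of the independent input (Section~\ref{sub:replace}):} For such a pair we write down polynomial filters that reproduce the output spectrum up to a uniformly small relative error (Proposition~\ref{pr:replace}). The rate is then controlled pointwise. The power is controlled up to one cross term, a finite combination of noise covariances at lags that tend to infinity.
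\end{enumerate}

We know of no proof of the general statement other than that of \cite{SXH}. For rational noise spectra, Fay and Sabag \cite{FS} removed the independent input by a perturbation analysis of the convex program of Sabag, Kostina, and Hassibi \cite{SKH}, and they obtained an explicit capacity-achieving code. Earlier, Li and Elia \cite{LE} and Liu and Han \cite{LH} had taken the filter-only formula as the basis for computing feedback capacity. The devices used in the second part above are classical in function theory, and our contribution is to see that they settle this problem directly. Remark~\ref{rem:credit} gives their sources.

Sections~\ref{sub:model} and~\ref{sub:prelim} fix the notation and list the facts we use. Section~\ref{sec:main} states and proves the theorem, and Section~\ref{sec:conclusion} closes with two questions. A standard density lemma is proved in Appendix~\ref{app:density}.

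\subsection{Channel Model and Variational Problem}\label{sub:model}

We adopt the setting of \cite{SXH}. Denote the open unit disk by $\D$, the unit circle by $\T$, and normalized arc length on $\T$ by $\mu$. A function $f$ on $\T$ is \emph{even} if $f(\bar z)=f(z)$. The noise has an even nonnegative spectral density $S_Z\in L^1(\mu)$, which is assumed to satisfy the Paley--Wiener condition
\begin{equation}\label{eq:PW}
\log S_Z\in L^1(\mu).
\end{equation}
Thus $d\nu\triangleq S_Z\,d\mu$ is a finite measure, invariant under $z\mapsto\bar z$, with the same null sets as $\mu$. All integrals below are over $\T$.

A pair $(S_V,B)$ is \emph{admissible} if $S_V\in L^1(\mu)$ is even and nonnegative, and
\[
B(z)=\sum_{k\ge1}b_kz^k,\qquad b_k\in\mathbb R,\qquad \sum_{k\ge1}b_k^2<\infty,\qquad \int|B|^2\,d\nu<\infty .
\]
If only finitely many $b_k$ are nonzero, $B$ is a \emph{real strictly causal polynomial}. The output spectrum, power, and rate of the pair are
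\[
S_Y=S_V+|1+B|^2S_Z,\qquad
\cP(S_V,B)=\int\bigl(S_V+|B|^2S_Z\bigr)d\mu,
\]
\[
\cR(S_V,B)=\frac12\int\log\frac{S_Y}{S_Z}\,d\mu .
\]
Since $\log(S_Y/S_Z)\le S_Y+|\log S_Z|\in L^1(\mu)$, the rate is well defined and is not $+\infty$. An admissible pair is \emph{feasible at power $P$} if $\cP(S_V,B)\le P$.

The only information-theoretic result we need is Kim's formula \cite[Theorem 3.2]{Kim}, which is also the starting point of \cite{SXH}: under \eqref{eq:PW},
\begin{equation}\label{eq:Kim}
\CFB(P)=\sup\bigl\{\cR(S_V,B):(S_V,B)\text{ is feasible at power }P\bigr\}.
\end{equation}
The filter-only value is
\begin{equation}\label{eq:C0}
C_0(P)\triangleq\sup\Bigl\{\int\log|1+B|\,d\mu:(0,B)\text{ is feasible at power }P\Bigr\},
\end{equation}
and $C_{\mathrm{poly}}(P)$ denotes the same supremum taken over real strictly causal polynomials only. By inclusion of the feasible sets,
\begin{equation}\label{eq:easy}
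C_{\mathrm{poly}}(P)\le C_0(P)\le\CFB(P).
\end{equation}

It is convenient to divide all spectra by $S_Z$. Put
\[
v\triangleq\frac{S_V}{S_Z},\qquad W\triangleq\frac{S_Y}{S_Z}=v+|1+B|^2 .
\]
Then $v,W\in L^1(\nu)$, and
\begin{equation}\label{eq:normalized}
\cP(S_V,B)=\int(v+|B|^2)\,d\nu=\int(W-1-2\re B)\,d\nu,\qquad
\cR(S_V,B)=\frac12\int\log W\,d\mu .
\end{equation}

\subsection{Preliminaries}\label{sub:prelim}

Besides basic integration theory, we use the following textbook facts; see \cite[Chapter I]{Katz} for (i) and (ii), and \cite[Chapter 17]{RudinRC} for (iii).
\begin{enumerate}[(i)]
\item \emph{Fej\'er means.} For $f\in L^1(\mu)$ with Fourier coefficients $\widehat f(j)$, let
\[
\sigma_Nf(z)=\sum_{|j|\le N}\Bigl(1-\frac{|j|}{N+1}\Bigr)\widehat f(j)z^j .
\]
If $f$ is continuous, then $\sigma_Nf\to f$ uniformly. If $f$ is bounded, then $\|\sigma_Nf\|_\infty\le\|f\|_\infty$ and $\sigma_Nf\to f$ almost everywhere.

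\item \emph{Riemann--Lebesgue lemma.} Because $S_Z\in L^1(\mu)$, we have $\int z^\ell\,d\nu\to0$ as $\ell\to\infty$.

\item \emph{Boundary values.} Let $\cH^2$ be the space of power series on $\D$ with square-summable coefficients; it contains all bounded analytic functions. Each $f\in\cH^2$ has finite radial limits almost everywhere. These define a function in $L^2(\mu)$, also written $f$, whose Fourier series is the Taylor series of $f$ and whose Poisson integral is $f$.
\end{enumerate}

Fact (iii) serves only to handle filters with infinitely many coefficients, through the following standard lemma. Appendix~\ref{app:density} contains a short direct proof.

\begin{lem}\label{lem:density}
If $(S_V,B)$ is admissible, then $B$ is a limit in $L^2(\nu)$ of real strictly causal polynomials.
\end{lem}

\section{The Filter-Only Formula}\label{sec:main}

We now show that both inequalities in \eqref{eq:easy} are equalities. This is \cite[Theorem 3.1]{SXH}.

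\begin{thm}\label{thm:main}
Assume \eqref{eq:PW}. For every $P>0$,
\[
\CFB(P)=C_0(P)=C_{\mathrm{poly}}(P).
\]
\end{thm}

Call a pair $(vS_Z,B)$ \emph{regular} if $B$ is a real strictly causal polynomial and $v$ is continuous, even, and positive at every point of $\T$. Regular pairs are admissible. Lemma~\ref{lem:regular} shows that regular pairs of power strictly below $P$ approach the supremum in \eqref{eq:Kim}. Proposition~\ref{pr:replace}, which is the heart of the proof, removes the independent input from a regular pair.

\subsection{Reduction to Regular Pairs}\label{sub:regular}

\begin{lem}\label{lem:regular}
Let $(S_V,B)$ be feasible at power $P>0$, and let $r<\cR(S_V,B)$. Then some regular pair has power less than $P$ and rate greater than $r$.
\end{lem}

\begin{proof}
Choose continuous functions $g_m\to v$ in $L^1(\nu)$. Since $v$ is even and nonnegative, the continuous, even, positive functions
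\[
v_m(z)\triangleq\tfrac12\bigl(|g_m(z)|+|g_m(\bar z)|\bigr)+\tfrac1m
\]
also tend to $v$ in $L^1(\nu)$. By Lemma~\ref{lem:density}, choose real strictly causal polynomials $B_m\to B$ in $L^2(\nu)$. After passing to a subsequence, $W_m\triangleq v_m+|1+B_m|^2\to W$ almost everywhere.

Fix $0<t<1$ with $t\,\cR(S_V,B)>r$, and set
\begin{equation}\label{eq:backoff}
\widetilde B_m\triangleq tB_m,\qquad \widetilde v_m\triangleq tv_m+t(1-t)|B_m|^2 .
\end{equation}
The pairs $(\widetilde v_mS_Z,\widetilde B_m)$ are regular, and
\[
\widetilde v_m+|\widetilde B_m|^2=t\bigl(v_m+|B_m|^2\bigr),\qquad
\widetilde v_m+|1+\widetilde B_m|^2=tW_m+1-t .
\]
By the first identity, their powers tend to $t\,\cP(S_V,B)<P$. By the second, their rates are $\frac12\int\log(tW_m+1-t)\,d\mu$. These integrands are at least $\log(1-t)$, so Fatou's lemma and the concavity of the logarithm give
\[
\liminf_{m\to\infty}\cR(\widetilde v_mS_Z,\widetilde B_m)\ge\frac12\int\log(tW+1-t)\,d\mu\ge t\,\cR(S_V,B)>r .
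\]
Any sufficiently large $m$ therefore works.
\end{proof}

\subsection{Replacing the Independent Input by Delayed Feedback}\label{sub:replace}

The idea is to imitate the independent input at frequency $z$ by a function $D(z,w)$ of an auxiliary phase $w\in\T$. We choose $D$ to contain only positive powers of $w$ and to satisfy $|1+B+D|^2=W$ for every value of $w$. Substituting $w=z^n$ with $n$ large then turns the positive powers of $w$ into long delays.

\begin{pr}\label{pr:replace}
Let $(S_V,B)$ be a regular pair and let $\varepsilon>0$. Then there is a real strictly causal polynomial $\widehat B$ with
\[
\cP(0,\widehat B)\le\cP(S_V,B)+\varepsilon,\qquad \cR(0,\widehat B)\ge\cR(S_V,B)-\varepsilon .
\]
\end{pr}

\begin{proof}
Put $U\triangleq1+B$ and $\rho\triangleq\sqrt W=\sqrt{v+|U|^2}$. These functions are continuous on $\T$, and $|U|<\rho$ everywhere. Fix $0<\eta<1$ so small that
\begin{equation}\label{eq:eta}
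\log(1-\eta)\ge-\varepsilon,\qquad 3\eta\int W\,d\nu<\varepsilon .
\end{equation}

\medskip
\textbf{Step 1:} \emph{An Identity.} For $z,w\in\T$, define
\begin{equation}\label{eq:D}
D(z,w)\triangleq\frac{v(z)\,w}{\rho(z)+\overline{U(z)}\,w}.
\end{equation}
Since $v+|U|^2=\rho^2$,
\[
U+D=\frac{\rho U+\rho^2w}{\rho+\overline Uw}=\rho w\,\frac{\rho+U\overline w}{\rho+\overline Uw}.
\]
The numerator and denominator of the last fraction are complex conjugates. Hence
\begin{equation}\label{eq:modulus}
|U(z)+D(z,w)|=\rho(z)\qquad\text{for all }z,w\in\T .
\end{equation}

\medskip
\textbf{Step 2:} \emph{The Filter.} As $\max_\T|U|/\rho<1$, the geometric series
\[
D(z,w)=\sum_{k\ge1}c_k(z)w^k,\qquad c_k\triangleq\frac v\rho\Bigl(-\frac{\overline U}{\rho}\Bigr)^{k-1},
\]
converges uniformly on $\T^2$. Each $c_k$ is continuous and satisfies $c_k(\bar z)=\overline{c_k(z)}$, so its Fourier coefficients are real. Truncate the series and replace each remaining $c_k$ by a Fej\'er mean of high order. This gives, for some $N$, a finite sum
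\[
Q(z,w)=\sum_{k=1}^{N}\sum_{j=-N}^{N}q_{jk}z^jw^k,\qquad q_{jk}\in\mathbb R,
\]
with $|Q-D|\le\eta\min_\T\rho$ on $\T^2$. Keep $Q$ fixed, and for $n>N$ define
\begin{equation}\label{eq:Bn}
\widehat B_n(z)\triangleq B(z)+Q(z,z^n)=B(z)+\sum_{j,k}q_{jk}z^{j+nk}.
\end{equation}
Every exponent $j+nk$ is at least $n-N\ge1$, so $\widehat B_n$ is a real strictly causal polynomial. By \eqref{eq:modulus}, for every $n>N$,
\begin{equation}\label{eq:sandwich}
(1-\eta)\rho\le|1+\widehat B_n|\le(1+\eta)\rho\qquad\text{on }\T .
\end{equation}

\medskip
\textbf{Step 3:} \emph{Rate and Power.} The lower bound in \eqref{eq:sandwich} and \eqref{eq:eta} give
\[
\cR(0,\widehat B_n)\ge\int\log\rho\,d\mu+\log(1-\eta)\ge\cR(S_V,B)-\varepsilon .
\]
The upper bound gives $|1+\widehat B_n|^2-W\le3\eta W$. Applying \eqref{eq:normalized} to both pairs, we obtain
\begin{align*}
\cP(0,\widehat B_n)-\cP(S_V,B)
&=\int\bigl(|1+\widehat B_n|^2-W\bigr)d\nu-2\re\int(\widehat B_n-B)\,d\nu\\
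&\le3\eta\int W\,d\nu-2\re\sum_{j,k}q_{jk}\int z^{j+nk}\,d\nu .
\end{align*}
The last sum has a fixed finite number of terms, each of which tends to $0$ as $n\to\infty$ by the Riemann--Lebesgue lemma. By \eqref{eq:eta}, the right-hand side is less than $\varepsilon$ for large $n$. Take $\widehat B=\widehat B_n$ for such an $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}
Let $r<\CFB(P)$. By \eqref{eq:Kim} and Lemma~\ref{lem:regular}, there is a regular pair with power less than $P$ and rate greater than $r$. Proposition~\ref{pr:replace}, with $\varepsilon$ small enough, yields a real strictly causal polynomial $\widehat B$ with $\cP(0,\widehat B)<P$ and $\cR(0,\widehat B)>r$. Hence $C_{\mathrm{poly}}(P)>r$. Since $r$ was arbitrary, $C_{\mathrm{poly}}(P)\ge\CFB(P)$, and \eqref{eq:easy} completes the proof.
\end{proof}

\begin{remark}\label{rem:credit}
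The ingredients of the proof are related to earlier work as follows.
\begin{itemize}
\item \emph{Relation to Su, Xu, and Han \cite{SXH}:} The theorem is theirs. So are the plan of approximating an arbitrary feasible pair, as opposed to modifying a maximizer, and the power backoff \eqref{eq:backoff}. Here the backoff also supplies the lower bound needed for Fatou's lemma. The second expression for the power in \eqref{eq:normalized} plays the role of the power identity in their Lemma~3.2. Their polynomials converge locally uniformly inside $\D$, which is why the rate has to be recovered by locating zeros. The bound \eqref{eq:sandwich} holds on $\T$ itself and makes that step unnecessary.

\item \emph{Relation to Rudin \cite{RudinPoly}:} With $a=U/\rho$, the function $(U+D)/\rho$ is the disk automorphism $w\mapsto(a+w)/(1+\bar aw)$. Evaluating such a map at a monomial of high degree is the device behind Rudin's proof of Carath\'eodory's theorem on approximation by inner functions \cite[Chapter 5]{RudinPoly}. We apply it on the circle, where $a$ need not be analytic.

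\item \emph{Relation to Poletsky \cite{Pol} and Bu and Schachermayer \cite{BS}:} Approximating a family of analytic disks by a Laurent polynomial in $(z,w)$ and then setting $w=z^n$, as in Step~2, is a standard way to solve a Riemann--Hilbert problem approximately. See \cite[Lemma 3.1]{DF} for a general statement and further references.
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The filter-only formula for Gaussian feedback capacity, including the sufficiency of real polynomial filters, follows from Kim's variational formula by the identity \eqref{eq:modulus} and elementary Fourier approximation. Apart from justifying \eqref{eq:Kim} and the definition of the rate, the Paley--Wiener condition was used only to know that $S_Z>0$ almost everywhere.

Our argument concerns the value of the supremum, and it does not replace the results of \cite{SXH} on attainment, uniqueness, or exact preservation of the output spectrum. In particular, it does not answer their question of whether the maximizer has $S_V=0$ for every nonwhite spectrum that is bounded away from zero. It would also be interesting to extract from \eqref{eq:Bn} a bound on the degree needed to come within $\varepsilon$ of capacity, in terms of the smoothness of $S_Z$.

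\appendix
\section{Proof of Lemma~\ref{lem:density}}\label{app:density}

We first make $B$ bounded by the usual division by a function of positive real part, and then take Fej\'er means.

\begin{proof}
The function $|B|\in L^2(\mu)$ is real and even, so its Fourier coefficients $a_k$ are real, square-summable, and satisfy $a_{-k}=a_k$. Therefore
\[
h(z)\triangleq a_0+2\sum_{k\ge1}a_kz^k
\]
belongs to $\cH^2$ and has real coefficients, and $\re h$ is the Poisson integral of $|B|$. Since $B$ is the Poisson integral of its boundary values, $|B|\le\re h$ in $\D$. For $\delta>0$, the function $F_\delta\triangleq B/(1+\delta h)$ is thus analytic in $\D$, has real coefficients, vanishes at $0$, and satisfies
\[
|F_\delta|\le\frac{|B|}{1+\delta|B|}\le\min\{|B|,1/\delta\}
\]
in $\D$, and hence almost everywhere on $\T$. The boundary values of $h$ are finite almost everywhere, so $F_\delta\to B$ almost everywhere on $\T$ as $\delta\to0$. Since $|B|\in L^2(\nu)$, dominated convergence gives $F_\delta\to B$ in $L^2(\nu)$.

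For fixed $\delta$, the Fej\'er means $\sigma_NF_\delta$ are real strictly causal polynomials. They are bounded by $1/\delta$ and converge to $F_\delta$ almost everywhere. As $\nu$ is finite, they converge to $F_\delta$ in $L^2(\nu)$, which proves the lemma.
\end{proof}

\end{document}
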